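\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{From Morita equivalence to isomorphism\\ for singular foliations}
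\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garmendia and Zambon proved that Hausdorff Morita equivalent singular foliations have Morita equivalent holonomy groupoids. We strengthen this equivalence to an isomorphism. In equal dimensions the groupoids are isomorphic over open sets of full measure in every leaf, unless there is an obstruction at the leaves of dimension zero. The smooth convolution algebras are always stably isomorphic, and on closed manifolds they are isomorphic when the same obstruction vanishes. The full and the reduced $C^*$-algebras are always Morita equivalent, which answers a question of Garmendia and Zambon. Finally, we show that the smooth convolution algebra does not determine the Morita class of the holonomy groupoid.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

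A \emph{singular foliation} is a locally finitely generated, involutive module $\cF$ of compactly supported vector fields. Its leaf space is usually too degenerate to be studied directly. Androulidakis and Skandalis \cite{AS} replace it by the holonomy groupoid $H(\cF)$ and by a convolution $*$-algebra $\cA(\cF)$, with full and reduced completions $C^*(\cF)$ and $C^*_r(\cF)$. The topology of $H(\cF)$ is in general so pathological that the algebra cannot be built from functions on it. It is built from densities on auxiliary manifolds, the bisubmersions.

Garmendia and Zambon \cite{GZ} call $(M,\cF_M)$ and $(N,\cF_N)$ \emph{Hausdorff Morita equivalent} if there are surjective submersions with connected fibres $\pi_M\colon P\to M$ and $\pi_N\colon P\to N$ with $\pi_M^{-1}\cF_M=\pi_N^{-1}\cF_N$. Their main theorem \cite[Thm.~3.38]{GZ} says that $H(\cF_M)$ and $H(\cF_N)$ are then Morita equivalent as open topological groupoids. The equivalence is smooth over each leaf, and globally smooth for projective foliations \cite[\S4.5]{Gar}. In the projective case the $C^*$-algebras are therefore Morita equivalent \cite{MRW,Lan}. Whether this holds for all singular foliations is asked in the introduction of \cite{GZ}.

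In this paper we strengthen the conclusion of that theorem from equivalence to isomorphism, both for the groupoids and for their algebras.\\

\textbf{Statement of results.}
A \emph{point leaf} is a leaf of dimension zero. We call a Hausdorff Morita equivalence \emph{untwisted} if it is realised by a diffeomorphism between neighbourhoods of the two sets of point leaves (Def.~\ref{def:untw}). This is automatic if neither foliation has point leaves. It is also automatic if $\dim M=\dim N$ and the point leaves are isolated.

\begin{thmnonumber}[Thm.~\ref{thm:groupoid}]
Consider an untwisted Hausdorff Morita equivalence with $\dim M=\dim N$. There are open sets $M'\subset M$ and $N'\subset N$, of full measure in every leaf, and a diffeomorphism of foliated manifolds $M'\to N'$ that lifts to an isomorphism of topological groupoids
\[H(\cF_M)|_{M'}\cong H(\cF_N)|_{N'}.\]
Only untwisted equivalences are realised by such a diffeomorphism.
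\end{thmnonumber}

Every Hausdorff Morita equivalence satisfies these hypotheses after $M$ and $N$ are multiplied by Euclidean spaces. Hence the theorem contains \cite[Thm.~3.38]{GZ}, see Cor.~\ref{cor:stab}. It is not an independent proof of that result, since we use the pullback theorem of \cite{GZ}.

Write $\cF\times\RR^a$ for the pullback of $\cF$ to the product of the manifold with $\RR^a$. Our main result is the following.

\begin{thmnonumber}[Thm.~\ref{thm:Cstar} and Thm.~\ref{thm:smooth}]
Let $(M,\cF_M)$ and $(N,\cF_N)$ be any Hausdorff Morita equivalent singular foliations. Then:
\begin{itemize}
\item[a)] $C^*(\cF_M)$ and $C^*(\cF_N)$ are strongly Morita equivalent, and so are $C_r^*(\cF_M)$ and $C_r^*(\cF_N)$;
\item[b)] there is a $*$-isomorphism $\cA(\cF_M\times\RR)\cong\cA(\cF_N\times\RR)$;
\item[c)] if $M$ and $N$ are closed and the equivalence is untwisted, there is a $*$-isomorphism $\cA(\cF_M)\cong\cA(\cF_N)$.
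\end{itemize}
The isomorphisms in b) and c) extend to the full and to the reduced $C^*$-algebras.
\end{thmnonumber}

Part a) answers the question above. For unitary representations it also answers the other question of \cite{GZ}, on the invariance of categories of representations (Cor.~\ref{cor:rep}). Neither hypothesis in c) can be dropped (\S\ref{sec:look}).

Since $\cA(\cF)$ retains much more than its completions, one would like b) to characterise Hausdorff Morita equivalence. It does not.

\begin{thmnonumber}[Thm.~\ref{thm:counter}]
There are two singular foliations on closed connected $6$-manifolds whose smooth convolution algebras are $*$-isomorphic, also after multiplying both foliations by $\RR$, but whose holonomy groupoids are not Morita equivalent as topological groupoids.
\end{thmnonumber}

Besides \cite{GZ}, the closest earlier work is the stability theorem for foliation $C^*$-algebras of Hilsum and Skandalis \cite{HS}, extended by Debord and Skandalis \cite{DS} to singular foliations without point leaves. The idea of making room in pairwise disjoint flow boxes is theirs. We combine it with linking algebras \cite{BGR} and with the Eilenberg swindle. Our first theorem is an analogue of the fact that equivalent ample groupoids are Kakutani equivalent \cite{CRS}. The main new ingredient is Prop.~\ref{prop:fibre}: arbitrary continuous operators in a leafwise variable act on $\cA(\cF)$, although this algebra is defined as a purely algebraic quotient.\\

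\textbf{Further questions.}
\begin{itemize}
\item The foliations in Thm.~\ref{thm:counter} are not projective. Are there projective examples?
\item The nonnegative densities define a cone in $\cA(\cF)$. Does Morita equivalence of these ordered algebras imply Hausdorff Morita equivalence?
\end{itemize}

\textbf{Conventions and notations.}
Manifolds are Hausdorff and second countable. The manifolds $M$, $N$, $P$ have constant dimension, while auxiliary manifolds may have components of different dimensions. The closed set of point leaves of $(M,\cF_M)$ is denoted by $Z_M$. We write $\cD(Y)$ for the compactly supported smooth complex half-densities on $Y$, and $\cL(Y)$ for the continuous operators on $\cD(Y)$ having a continuous adjoint for the $L^2$ product. The Fourier basis of $\cD(S^1)$ is $(\varepsilon_n)_{n\in\ZZ}$.

\section{Background on atlases and convolution algebras}

We recall what we need from \cite{AS,GZ}. There the base has constant dimension. The elementary facts about bisubmersions quoted below extend to bases whose components have different dimensions: multiply the components of smaller dimension, and the bisubmersions, by Euclidean spaces.

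\subsection{Atlases and their pullbacks}

A \textbf{bisubmersion} of $(X,\cF)$ is a manifold $V$ with submersions $\bt,\bs\colon V\to X$ satisfying
\[\bt^{-1}\cF=\bs^{-1}\cF=\Gamma_c(\ker d\bt)+\Gamma_c(\ker d\bs).\]
Morphisms are smooth maps commuting with $\bt$ and $\bs$. Bisubmersions are inverted by exchanging $\bt$ and $\bs$, and composed by fibre product. A bisubmersion is \textbf{adapted} to a family $\cU$ if it locally admits morphisms to members of $\cU$. The family is an \textbf{atlas} if its sources cover $X$ and the inverses and compositions of its members are adapted to it. Atlases adapted to each other are called equivalent, and we do not distinguish between them.

The groupoid $G(\cU)$ is the quotient of the disjoint union of the adapted bisubmersions by local morphisms, with the quotient topology. The \textbf{path holonomy atlas} is adapted to every atlas, and its groupoid is $H(\cF)$. If $\cF$ comes from an action of a connected Lie group, the action groupoid is a path holonomy atlas \cite[Examples 3.4]{AS}.

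It is convenient to encode an atlas by a relation between maps.

\begin{defi}
Let $\cU$ be a family of bisubmersions. For smooth maps $\alpha,\beta\colon D\to X$ we write $\alpha\sim\beta$ if, locally on $D$, there is a smooth map $w$ to a member of $\cU$ with $\alpha=\bt\circ w$ and $\beta=\bs\circ w$.
\end{defi}

This relation is local and stable under precomposition. A bisubmersion is adapted exactly when $\bt\sim\bs$, and $\cU$ is an atlas exactly when $\sim$ is an equivalence relation. For an atlas we also have:
\begin{itemize}
\item If $\alpha\sim\beta$ and $\alpha$ is transverse to $\cF$, then so is $\beta$, and $\alpha^{-1}\cF=\beta^{-1}\cF$. This follows from the functoriality of pullbacks \cite[\S1.2.3]{AS}.
\item For $\xi\in\cF$, the flow $\RR\times X\to X$ of $\xi$ is related to the projection, because this holds for the path holonomy atlas.
\end{itemize}
The classes of points under $\sim$ are called \textbf{orbits}. For the path holonomy atlas they are the leaves. A subset of $X$ is \textbf{full} if it meets every orbit.

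For a surjective submersion $\pi\colon P\to X$, the \textbf{pullback atlas} $\pi^{-1}\cU$ consists of the bisubmersions $P\times_XU\times_XP$ with $U\in\cU$. For this atlas, $\alpha\sim\beta$ if and only if $\pi\alpha\sim\pi\beta$. Its groupoid is the pullback groupoid $\pi^{-1}G(\cU)$ \cite[Lemma 3.25, Prop.~3.26]{GZ}.

Recall that the restriction of $H(\cF)$ to a leaf is a Lie groupoid \cite{Deb}.

\begin{thm}[{\cite[Lemma 3.12, Prop.~3.27, Prop.~3.31]{GZ}}]\label{thm:GZ}
Let $\pi\colon P\to(M,\cF)$ be a surjective submersion with connected fibres. The pullback of the path holonomy atlas of $\cF$ is equivalent to the path holonomy atlas of $\pi^{-1}\cF$. The resulting isomorphism $H(\pi^{-1}\cF)\cong\pi^{-1}H(\cF)$ is an isomorphism of Lie groupoids over each leaf.
\end{thm}

\subsection{Convolution algebras}\label{sec:conv}

For a bisubmersion $V$, let $\Omega_V$ be the bundle of half-densities on $\ker d\bs\oplus\ker d\bt$. A morphism $p\colon V\to V'$ which is a submersion induces a map $p_!\colon\Gamma_c(\Omega_V)\to\Gamma_c(\Omega_{V'})$ by integration along the fibres. A positive density on $X$ identifies $\Omega_V$ with the bundle of densities of $V$, and $p_!$ with the push-forward of measures.

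The algebra $\cA(\cU)$ is the direct sum of the spaces $\Gamma_c(\Omega_V)$ over all adapted $V$, modulo the linear span of the elements $f-p_!f$. We write $[f]$ for the class of $f$. The product is $[f][g]=[f\otimes g]$ on the composed bisubmersion, and $[f]^*=[\bar f]$ on the inverse one. This is the algebra of \cite[\S4.3]{AS}, where it is also shown that every class is represented on the members of $\cU$. For the path holonomy atlas it is denoted by $\cA(\cF)$.

Fix a Riemannian metric on $X$. At each $v\in V$, the maps $d\bt|_{\ker d\bs}$ and $d\bs|_{\ker d\bt}$ have the same kernel, and their images are the tangent spaces to the leaves. So the metric turns $f\in\Gamma_c(\Omega_V)$ into a density on the fibres of $\bs$, and also on those of $\bt$. Put
\[\|f\|_1=\sup_{x\in X}\ \max\Big\{\int_{\bs^{-1}(x)}|f|,\ \int_{\bt^{-1}(x)}|f|\Big\}.\]
By \cite[\S4.4]{AS}, this is bounded by a multiple of the supremum norm on sections with a given compact support, and the quotient seminorm on $\cA(\cU)$ is submultiplicative and $*$-invariant. We call a $C^*$-seminorm \textbf{dominated} if it is at most $\|\cdot\|_1$.

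The full $C^*$-algebra $C^*(\cF)$ is the Hausdorff completion of $\cA(\cF)$ for the largest dominated $C^*$-seminorm. The reduced one is the completion for $\sup_x\|\lambda_x(\cdot)\|$, where $\lambda_x$ is the representation by convolution on $L^2$ of the source fibre $H(\cF)_x$ \cite[\S4.4, \S4.5]{AS}. Both are separable.

\section{Linking atlases and boxes}

In this section we put two equivalent foliations on a single manifold, and describe the product charts in which all later constructions take place.

\subsection{The linking atlas}

\begin{lem}\label{lem:link}
Let $\cW$ be an atlas on $(P,\cF_P)$, and let $\pi_a\colon P\to(X_a,\cF_a)$ be finitely many surjective submersions with $\pi_a^{-1}\cF_a=\cF_P$. Assume that $\pi_a\alpha=\pi_a\beta$ implies $\alpha\sim\beta$. Then the triples $(W,\pi_a\bt,\pi_b\bs)$, for $W\in\cW$, form an atlas on $\bigsqcup_aX_a$. For this atlas, $\pi_a\alpha\sim\pi_b\beta$ if and only if $\alpha\sim\beta$.
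\end{lem}
\begin{proof}
Both pullback foliations on $W$ equal $\bt^{-1}\cF_P$, and
\[\bt^{-1}\cF_P=\Gamma_c(\ker d\bt)+\Gamma_c(\ker d\bs)\subset\Gamma_c(\ker d(\pi_a\bt))+\Gamma_c(\ker d(\pi_b\bs))\subset\bt^{-1}\cF_P.\]
So the triples are bisubmersions. Clearly $\alpha\sim\beta$ implies $\pi_a\alpha\sim\pi_b\beta$. Conversely, if locally $\pi_a\alpha=\pi_a\bt w$ and $\pi_b\beta=\pi_b\bs w$, then $\alpha\sim\bt w\sim\bs w\sim\beta$. Maps to $X_a$ lift locally to $P$, so the new relation is an equivalence relation.
\end{proof}

Given a Hausdorff Morita equivalence, Thm.~\ref{thm:GZ} allows us to apply the lemma to $\pi_M$, $\id_P$, $\pi_N$ and the path holonomy atlas of $P$. We obtain the \textbf{linking atlas} on $M\sqcup P\sqcup N$. Each of $M$, $P$, $N$ is full, and the atlas restricts on it to the path holonomy atlas.

\begin{defi}
Let $X$ carry an atlas. A \textbf{holonomy map} is a submersion $\varphi\colon O\to X$, defined on an open subset of $X$, which is related by $\sim$ to the inclusion.
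\end{defi}

A holonomy map pulls $\cF$ back to $\cF|_O$. Holonomy maps are closed under composition, and holonomy diffeomorphisms under inversion.

\begin{rem}\label{rem:exist}
Suppose $x\sim x'$ and $\dim_xX\ge\dim_{x'}X$. Then some holonomy map sends $x$ to $x'$. Indeed, take an adapted bisubmersion and a point $v$ with $\bs(v)=x$ and $\bt(v)=x'$. Compose $\bt$ with a local section of $\bs$ through $v$ that is transverse to the fibres of $\bt$.
\end{rem}

\begin{defi}\label{def:untw}
A Hausdorff Morita equivalence is \textbf{untwisted} if, for the linking atlas, there is a holonomy diffeomorphism from an open neighbourhood of $Z_M$ in $M$ onto an open neighbourhood of $Z_N$ in $N$.
\end{defi}

If $Z_M=Z_N=\emptyset$, the empty map will do. Suppose that $\dim M=\dim N$ and that $Z_M$ is discrete. By Remark \ref{rem:exist} the point leaves of $M$ and $N$ correspond bijectively under local holonomy diffeomorphisms, so $Z_N$ is discrete too. Shrinking these maps until their domains are disjoint and their images are disjoint, we see that the equivalence is untwisted.

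\subsection{Boxes}

\begin{defi}
Let $X$ carry an atlas. A \textbf{box} is an open subset of $X$ identified with a product $T\times Y$, such that the two maps $(\tau,y,y')\mapsto(\tau,y)$ and $(\tau,y,y')\mapsto(\tau,y')$ are related by $\sim$. The fibre $Y$ may be disconnected.
\end{defi}

The inclusion of a box is related to $(\tau,y)\mapsto(\tau,y_0)$. Hence the foliation on a box is pulled back from $T$. Any open embedding $Y\to Y$ induces a holonomy map of the box. If $Y$ is an interval and the embedding has image $J$, we call this map a \textbf{compression} onto $T\times J$.

\begin{lem}\label{lem:pairbox}
Let $x\sim x'$ be distinct points.
\begin{enumerate}
\item[(i)] There is a box $T\times(Y\sqcup Y')$, with $Y$ and $Y'$ Euclidean spaces, such that $T\times Y$ and $T\times Y'$ are arbitrarily small neighbourhoods of $x$ and $x'$.
\item[(ii)] If $x'$ lies in a box $T'\times I$ with $I$ an open interval, one can arrange that $\dim Y'\geq1$.
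\end{enumerate}
\end{lem}
\begin{proof}
(i) By Remark \ref{rem:exist} a holonomy map sends one of the points to the other. Locally it is a projection $T\times\RR^d\to T$, and this gives a box with fibre $\RR^d\sqcup\pt$.

(ii) If $\dim_{x'}X>\dim_xX$, the box just constructed works. Otherwise take a holonomy map $\varphi$ sending $x$ to $x'$. Its composition with the projection to $T'$ is locally a projection $T\times\RR^d\to T$, with $T\subset T'$ open. Take $Y=\RR^d$, and for $Y'$ a small subinterval of $I$. This is a box, since $(\tau,y)\sim\varphi(\tau,y)\sim(\tau,y')$.
\end{proof}

A subset of a foliated manifold is \textbf{negligible} if it meets every leaf in a set of measure zero in that leaf. In particular it contains no point leaf. The last part of the next lemma is a variant of the geometric step in \cite{HS,DS}.

\begin{lem}\label{lem:h}
Let $(M,\cF)$ carry an atlas. Every point of $M\setminus Z_M$ has arbitrarily small neighbourhoods with negligible boundary. Moreover there is $h\in C^\infty(M,\RR)$ with the following properties.
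\begin{enumerate}
\item[(i)] The sets $h^{-1}(c)\setminus Z_M$ are negligible.
\item[(ii)] Call $T\times I$ an \emph{$h$-box} if it is a box, $I$ is an open interval, and $h$ is the projection to $I$. For every set $C\subset M\setminus Z_M$ closed in $M$, there is a locally finite family of pairwise disjoint $h$-boxes, with closures disjoint from $Z_M$, whose union meets every leaf that meets $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n=\dim M$. Choose countably many $\xi_j\in\cF$ with no common zero outside $Z_M$. Over $\{\xi_j\ne0\}$, the equations $\xi_jh=\dots=\xi_j^{n+1}h=0$ define a submanifold of codimension $n+1$ in the space of $(n+1)$-jets. By Thom's transversality theorem, the functions $h$ whose jets avoid all these submanifolds are dense in the Whitney topology. For such $h$ and any $x\notin Z_M$, there are $\xi\in\cF$ and $m\geq1$ with $\xi^mh(x)\neq0$.

Near $x$, a level set of $h$ then meets each flow line of $\xi$ in a discrete set. Fubini's theorem on the leaves gives (i). To get the first assertion, approximate a bump function at $x$ uniformly by such an $h$, and take $\{h>1/2\}$.

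For (ii), note that $\xi h$ does not vanish identically on any segment of the flow line through $x$. So the leaf of $x$ contains points $x'$, arbitrarily close to $x$, with $\xi h(x')\ne0$. Rescale $\xi$ so that $\xi h=1$ near $x'$. Flowing out of the level set through $x'$ gives an $h$-box, which meets all leaves through some neighbourhood of $x$.

Write $C$ as a locally finite union of compact sets, and choose finitely many such boxes close to each of them. We obtain a locally finite family of relatively compact $h$-boxes $T_k\times I_k$ with all the required properties except disjointness. Each of them meets only finitely many others. Choose distinct points $c_k\in I_k$, and shrink each $I_k$ around $c_k$ so that $I_k\cap I_l=\emptyset$ whenever the original boxes $k\neq l$ met. The boxes are now disjoint, and they meet the same leaves as before.
\end{proof}

\section{Isomorphic holonomy groupoids}

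Fix a Hausdorff Morita equivalence with $\dim M=\dim N$, and use the linking atlas. For open sets $O,O'\subset M\sqcup N$, write $O\approx O'$ if there is a holonomy diffeomorphism between open subsets of $O$ and $O'$ with negligible complements. Holonomy diffeomorphisms preserve negligible sets. Hence $\approx$ is an equivalence relation, and it is compatible with countable disjoint unions.

\begin{lem}\label{lem:hotel}
Let $C\subset M\setminus Z_M$ be closed in $M$, and let $R\subset N$ be open. If the orbit of every point of $R$ meets $C$, then $M\approx M\sqcup R$.
\end{lem}
\begin{proof}
Take $h$ and boxes $B_k=T_k\times I_k$ as in Lemma \ref{lem:h}. The set $R$ contains no point leaf. By that lemma and Remark \ref{rem:exist}, it is covered by countably many open sets $O_i\subset R$ with negligible boundary, each relatively compact in the domain of a holonomy diffeomorphism $\varphi_i$ into some $B_{k(i)}$. The sets $R_i=O_i\setminus\bigcup_{j<i}\overline{O_j}$ are disjoint, have negligible boundary, and cover $R$ up to a negligible set.

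In each $I_k$ choose a sequence of disjoint open intervals converging to a point $c_k$. Assign distinct members $J_{i,n}$ of this sequence to the pairs $(i,n)$ with $k(i)=k$ and $n\ge0$. Let $R_{i,n}$ be the image of $\varphi_i(R_i)$ under a compression onto $T_k\times J_{i,n}$. The sets $R_{i,n}$ are disjoint. Let $R_\infty$ be their union. Since $(B_k)$ is locally finite,
\[\partial R_\infty\subset\bigcup_{i,n}\partial R_{i,n}\ \cup\ \bigcup_k\big(\overline{B_k}\cap h^{-1}(c_k)\big),\]
and this set is negligible. So $M\approx(M\setminus\overline{R_\infty})\sqcup R_\infty$. The holonomy diffeomorphisms $R_i\to R_{i,0}$ and $R_{i,n}\to R_{i,n+1}$ give $R_\infty\sqcup R\approx R_\infty$.
\end{proof}

\begin{thm}\label{thm:groupoid}
For a Hausdorff Morita equivalence with $\dim M=\dim N$, the following are equivalent:
\begin{enumerate}
\item[(i)] it is untwisted;
\item[(ii)] there is a holonomy diffeomorphism $\varphi\colon M'\to N'$ between open subsets of $M$ and $N$ with negligible complements.
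\end{enumerate}
Any such $\varphi$ identifies $\cF_M|_{M'}$ with $\cF_N|_{N'}$, and lifts to an isomorphism of topological groupoids $H(\cF_M)|_{M'}\cong H(\cF_N)|_{N'}$.
\end{thm}
\begin{proof}
Negligible sets contain no point leaves, so (ii) implies (i).

Assume (i), and let $\varphi_0$ be as in Def.~\ref{def:untw}. Choose a neighbourhood $E$ of $Z_M$, closed in $M$ and contained in the domain of $\varphi_0$, such that $\varphi_0(E)$ is closed in $N$. Cover the complement of the interior of $E$ by a locally finite family of open sets with negligible boundary, whose closures avoid $Z_M$. Let $M_0$ be the complement of the union of these closures, and put $N_0=\varphi_0(M_0)$. Then $M_0$ and $N_0$ are open neighbourhoods of $Z_M$ and $Z_N$ with negligible boundary, and $\varphi_0(\overline{M_0})=\overline{N_0}$. Put $M_1=M\setminus\overline{M_0}$ and $N_1=N\setminus\overline{N_0}$.

We claim that every orbit meeting $N_1$ meets $M\setminus M_0$. Let $L\subset M$ and $L'\subset N$ be the leaves in an orbit, and suppose $L\subset M_0$. Then
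\[L'\cap\overline{N_0}=\varphi_0(L)=L'\cap N_0\]
is nonempty, open and closed in $L'$. Hence $L'\subset N_0$, which proves the claim.

Lemma \ref{lem:hotel} now gives $M\approx M\sqcup N_1$, and by symmetry $N\approx N\sqcup M_1$. Therefore
\[M\approx M_0\sqcup M_1\sqcup N_1\approx N_0\sqcup M_1\sqcup N_1\approx N,\]
which is (ii).

Finally, $\varphi$ preserves the foliations, and $\alpha\sim\beta$ if and only if $\varphi\alpha\sim\varphi\beta$. So $(V,\bt,\bs)\mapsto(V,\varphi\bt,\varphi\bs)$ is a bijection from the adapted bisubmersions over $M'$ to those over $N'$. It respects morphisms, inverses and compositions. Passing to the quotients gives the isomorphism of topological groupoids.
\end{proof}

\begin{cor}\label{cor:stab}
Let $(M,\cF_M)$ and $(N,\cF_N)$ be any Hausdorff Morita equivalent singular foliations, and let $a,b\geq1$ satisfy $\dim M+a=\dim N+b$. Then $H(\cF_M\times\RR^a)$ and $H(\cF_N\times\RR^b)$ are isomorphic, as topological groupoids, over open sets with negligible complements.
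\end{cor}
\begin{proof}
The two foliations have no point leaves, and they are equivalent through $P\times\RR^a\times\RR^b$.
\end{proof}

By Thm.~\ref{thm:GZ}, $H(\cF_M\times\RR^a)$ is the product of $H(\cF_M)$ with a pair groupoid. Restriction to a full open set is a Morita equivalence. So the corollary implies \cite[Thm.~3.38]{GZ}.

\section{Isomorphic convolution algebras}

Cutting along negligible sets destroys smoothness, so Thm.~\ref{thm:groupoid} does not give an isomorphism of algebras. In this section we replace the cuts by partitions of unity and by operators acting along the fibres of boxes.

\subsection{Multipliers}\label{sec:mult}

Let $X$ carry an atlas with algebra $\cA$. Functions on $X$ act on $\cA$ from the left, through $\bt$. For an open set $O$ put $\cA_O=C_c^\infty(O)\cA$.

Let $O=T\times Y$ be a box. A \textbf{split} bisubmersion is an adapted bisubmersion of the form $Y\times V_0$, with
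\[\bt(y,v)=(\bt_0(v),y),\qquad\bs(y,v)=\bs_0(v).\]
Sections of $\Omega_{Y\times V_0}$ are half-densities in the variable $y$, so continuous operators on $\cD(Y)$ act on them. At one point we shall need operators depending on $T$.

\begin{defi}
A \textbf{fibre operator} on the box is a series $k=\sum_nc_nk_n$, with $c_n\in C^\infty(T)$ and $k_n$ continuous operators on $\cD(Y)$, with the following property. For every smooth map $\bt_0\colon V_0\to T$ and every compactly supported smooth $f$ on $Y\times V_0$, the series $kf=\sum_n(c_n\circ\bt_0)\,k_nf$ converges in $C_c^\infty$. It is \textbf{adjointable} if $k_n\in\cL(Y)$ and $k^*=\sum_n\bar c_nk_n^*$ is also a fibre operator.
\end{defi}

The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:fibre}
Let $k$ be a fibre operator on a box $O$.
\begin{enumerate}
\item[(i)] There is a unique linear map $k\colon\cA_O\to\cA_O$ with $k[f]=[kf]$ on all split bisubmersions. It is right $\cA$-linear.
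\item[(ii)] If $k$ is adjointable, then $(ka)^*b=a^*(k^*b)$ for $a,b\in\cA_O$.
\item[(iii)] If $k'$ is a fibre operator on a box $O'$, then $k$ commutes with $a\mapsto(k'a^*)^*$ on $\cA_O\cap(\cA_{O'})^*$.
\end{enumerate}
\end{prop}

A \textbf{multiplier} is a pair $(v,v^*)$ of right $\cA$-linear maps of $\cA$ with $(va)^*b=a^*(v^*b)$. Multipliers form a unital $*$-algebra, and they act on the right by $av=(v^*a^*)^*$. Smooth functions on $X$ are multipliers. So is $\chi'k\chi$, whenever $k$ is an adjointable fibre operator on a box and $\chi,\chi'\in C^\infty(X)$ are supported in that box. We omit $\chi'$ when it acts as the identity on the range of $k\chi$.

Let $\cM$ be the smallest $*$-algebra of multipliers that contains these and is closed under locally finite sums. Here $\sum v_i$ is locally finite if, for each $a$, only finitely many $v_ia$ and $v_i^*a$ are nonzero. By Prop.~\ref{prop:fibre}(iii) we have $(va)w=v(aw)$ for the generators, and hence for all $v,w\in\cM$.

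For projections $e,e'\in\cM$, write $e\simeq e'$ if $e=w^*w$ and $e'=ww^*$ for some $w=e'we\in\cM$. In that case
\begin{equation}\label{eq:conj}
e\cA e\to e'\cA e',\qquad a\mapsto waw^*
\end{equation}
is a $*$-isomorphism. It preserves every $C^*$-seminorm on $\cA$, because $(wa)^*(wa)=a^*a$ for $a\in e\cA$.

For an open and closed subset $X_0\subset X$, let $e_{X_0}$ be its characteristic function. The corner $e_{X_0}\cA e_{X_0}$ is the algebra of the atlas restricted to $X_0$, with the same seminorm $\|\cdot\|_1$.

\subsection{Morita equivalent $C^*$-algebras}

\begin{prop}\label{prop:norms}
Let $X_0\subset X$ be open, closed and full, and put $e=e_{X_0}$. Restriction is an order isomorphism from the dominated $C^*$-seminorms on $\cA$ to those on $e\cA e$. For each dominated $C^*$-seminorm, the span of $\cA e\cA$ is dense in $\cA$.
\end{prop}
\begin{proof}
We first construct countably many $v_n=ev_n\in\cM$ such that
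\begin{equation}\label{eq:resol}
\sum_nv_n^*v_na=a\quad\text{for the seminorm }\|\cdot\|_1,\text{ for all }a\in\cA.
\end{equation}
By Lemma \ref{lem:pairbox}(i), there are boxes $T_i\times(Y_i\sqcup Y_i')$ with $T_i\times Y_i'\subset X_0$, such that the sets $T_i\times Y_i$ form a locally finite cover of $X\setminus X_0$ by relatively compact subsets. Choose real $\chi_i\in C^\infty_c(T_i\times Y_i)$ with $\sum\chi_i^2=1-e$. Choose real $\theta_i\in C_c^\infty(Y_i)$ with $\theta_i\chi_i=\chi_i$, and unit vectors $\eta_i\in\cD(Y_i')$. Identify $Y_i$ with an open cube in a torus, with Fourier basis $(\varepsilon_m)$. Put
\[v_{i,m}=|\eta_i\rangle\langle\theta_i\varepsilon_m|\,\chi_i .\]
On a split bisubmersion, $\sum_mv_{i,m}^*v_{i,m}f$ converges to $\chi_i^2f$ uniformly, with supports in a fixed compact set. So the $v_{i,m}$, together with $e$, satisfy \eqref{eq:resol}.

It follows that
\begin{equation}\label{eq:pos}
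a^*b=\sum_n(v_na)^*(v_nb)\qquad(a,b\in\cA).
\end{equation}
Let $q$ be a dominated $C^*$-seminorm on $\cA$. Products span a dense subspace of any $C^*$-algebra, so \eqref{eq:pos} shows that $\cA e\cA$ spans a dense subspace. Hence the completion acts faithfully on the completion of $\cA e$, and
\[q(a)^2=\sup\{q(b^*a^*ab):b\in\cA e,\ q(b^*b)\le1\}.\]
Thus $q$ is determined, in a monotone way, by its restriction to $e\cA e$.

Conversely, let $p$ be a dominated $C^*$-seminorm on $e\cA e$, with completion $B$. By \eqref{eq:pos}, the $B$-valued form $(a,b)\mapsto a^*b$ on $\cA e$ is positive. For $b\in\cA e$ and a state $\omega$ of $B$, the functional $\phi(a)=\omega(b^*ab)$ is therefore positive on the unitisation of $\cA$. It satisfies $|\phi(a)|\le\|b\|_1^2\|a\|_1$ on $\cA$. Iterating the Cauchy--Schwarz inequality gives
\[\phi(a^*a)\le\phi(1)^{1-2^{-n}}\phi\big((a^*a)^{2^n}\big)^{2^{-n}},\]
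and in the limit $\phi(a^*a)\le\|a\|_1^2\,\phi(1)$. So $a$ acts on the Hilbert $B$-module completing $\cA e$, with norm at most $\|a\|_1$. The operator norm is a dominated $C^*$-seminorm on $\cA$. It restricts to $p$, since $\cA e=e\cA e\oplus(1-e)\cA e$.
\end{proof}

Given a Hausdorff Morita equivalence, we work from now on with
\begin{equation}\label{eq:X}
X'=(M\sqcup P\sqcup N)\times(\pt\sqcup\RR\sqcup S^1),\qquad X=X'\times\Sigma,\qquad\Sigma=\pt\sqcup S^1,
\end{equation}
and with the pullback of the linking atlas. Factors $\pt$ are omitted from the notation. By Thm.~\ref{thm:GZ}, the corners of $\cA$ at $M$, $P$, $N$, $M\times\RR$ and $N\times\RR$ are the convolution algebras of the foliations on these manifolds.

\begin{lem}\label{lem:fullred}
There is a dominated $C^*$-seminorm on $\cA$ that restricts to the full seminorm on these five corners. There is another one that restricts to the reduced seminorm on all five.
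\end{lem}
\begin{proof}
The five subsets are full. By Prop.~\ref{prop:norms}, the largest dominated $C^*$-seminorm on $\cA$ restricts to the largest one on each corner.

Let $q$ be the dominated extension to $\cA$ of the reduced seminorm of $P$. On $X_0=M\sqcup P\sqcup(M\times\RR)$ the atlas is the pullback from $M$ along the obvious map $\varpi\colon X_0\to M$. Let $x$ be a point in a leaf $L\subset M$. The algebra of $X_0$ acts by convolution on $L^2(X_0\times_MH(\cF_M)_x)$. This space is a direct integral over $\varpi^{-1}(L)$, and points $v$ of adapted bisubmersions act by unitaries between its fibres. The matrix coefficients of $[f]$ are
\[\int_{\bs^{-1}\varpi^{-1}(L)}f(v)\,\big\langle\eta(\bt(v)),v\cdot\eta'(\bs(v))\big\rangle .\]
By the Cauchy--Schwarz inequality they are bounded by $\|f\|_1\|\eta\|\|\eta'\|$.

Taking the supremum over $x$ of the operator norms, we get a dominated $C^*$-seminorm. By Thm.~\ref{thm:GZ}, the three parts of $X_0\times_MH(\cF_M)_x$ are the source fibres of the three holonomy groupoids at the points over $x$. So this seminorm restricts to the reduced one on $M$, $P$ and $M\times\RR$. By Prop.~\ref{prop:norms} it agrees with $q$ on $X_0$. The same argument applies to $N$.
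\end{proof}

\begin{thm}\label{thm:Cstar}
Hausdorff Morita equivalent singular foliations have strongly Morita equivalent full $C^*$-algebras, and strongly Morita equivalent reduced $C^*$-algebras.
\end{thm}
\begin{proof}
Let $C$ be the completion of $\cA$ for either seminorm of Lemma \ref{lem:fullred}. By Prop.~\ref{prop:norms}, $e_MCe_M$ and $e_NCe_N$ are full corners of $C$. So $e_MCe_N$ is an imprimitivity bimodule between them.
\end{proof}

\begin{cor}\label{cor:rep}
The holonomy groupoids of Hausdorff Morita equivalent singular foliations have equivalent categories of unitary representations, in the sense of \cite[\S5]{AS}. If neither foliation has point leaves, then $C^*(\cF_M)\cong C^*(\cF_N)$ and $C_r^*(\cF_M)\cong C_r^*(\cF_N)$.
\end{cor}
\begin{proof}
By \cite[\S5]{AS}, these representations correspond to the nondegenerate representations of the full $C^*$-algebra. So the first claim follows by Rieffel induction. Separable Morita equivalent $C^*$-algebras are stably isomorphic \cite{BGR}, and the $C^*$-algebras of a singular foliation without point leaves are stable \cite{DS}. This gives the second claim.
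\end{proof}

\subsection{Isomorphisms of smooth algebras}

We now prove an operator version of Lemma \ref{lem:hotel}, with $X$ as in \eqref{eq:X}.

\begin{defi}
Let $X_1\subset X'$ be open and closed. A closed set $K\subset X'\setminus X_1$ \textbf{fits into} $X_1$ if there are boxes $T_i\times(Y_i\sqcup Y_i')$ in $X'$ such that:
\begin{itemize}
\item $Y_i$ and $Y_i'$ are Euclidean spaces, and $\dim Y_i'\ge1$;
\item the sets $T_i\times Y_i$ are relatively compact, form a locally finite family, and cover $K$;
\item the sets $T_i\times Y_i'$ are pairwise disjoint, form a locally finite family, and lie in $X_1$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:fit}
\begin{enumerate}
\item[(i)] $N\times\RR$ fits into $M\times\RR$.
\item[(ii)] A compact set $K\subset X'\setminus M$ fits into $M$ if the orbit of each of its points meets $M\setminus Z_M$.
\end{enumerate}
\end{lem}
\begin{proof}
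(i) The set $M\times\RR$ is a full box. Lemma \ref{lem:pairbox} gives boxes indexed by $i=1,2,\dots$ that satisfy the first two conditions and have $T_i\times Y_i'\subset M\times\RR$. Replace $T_i\times Y_i'$ by its image under a compression onto $M\times(i,i+1)$.

(ii) Lemmas \ref{lem:pairbox} and \ref{lem:h} give finitely many boxes satisfying the first two conditions, with $T_i\times Y_i'$ inside an $h$-box with interval $I_i$. Choose pairwise disjoint intervals $J_i\subset I_i$, and compress.
\end{proof}

The whole of $X=X'\times\Sigma$ is a box, so $\cL(\Sigma)$ acts by elements of $\cM$.

\begin{lem}\label{lem:absorb}
Let $\tilde r\in\cM$ be a projection commuting with $\cL(\Sigma)$, and put $r=\tilde re_{X'}$. Suppose that $\tilde r=\psi\tilde r$ for a function $\psi$ on $X'$, pulled back to $X$, whose support $K$ fits into $X_1$. Then $e_{X_1}+r\simeq e_{X_1}$.
\end{lem}
\begin{proof}
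Choose real $\chi_i\in C_c^\infty(T_i\times Y_i)$ with $\sum\chi_i^2=1$ on $K$, and real $\theta_i\in C_c^\infty(Y_i)$ with $\theta_i\chi_i=\chi_i$. Let $d=\dim Y_i$. Define $k_i\colon\cD(Y_i\times S^1)\to\cD(Y_i')$ as the composition of the following maps.
\begin{enumerate}
\item Multiply by $\theta_i$, and extend by zero to the torus $(S^1)^{d+1}$, identifying $Y_i$ with an open cube.
\item Apply the unitary $\cD((S^1)^{d+1})\to\cD(S^1)$ that matches the Fourier bases, each enumerated by increasing frequency. The bijection $\ZZ^{d+1}\to\ZZ$ and its inverse grow polynomially, so this map is a homeomorphism.
\item Apply the isometry $\cD(\RR/\ZZ)\to\cD(\RR)$, $g\mapsto\beta g$. Here
\begin{equation}\label{eq:beta}
\beta\in C_c^\infty((-1,1)),\qquad\beta\ge0,\qquad\sum_{n\in\ZZ}\beta(\,\cdot-n)^2=1.
\end{equation}
\item Tensor with a unit vector in the remaining variables of $Y_i'$.
\end{enumerate}
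Each map is continuous and has a continuous adjoint. We have $k_i^*k_i=\theta_i^2$, and the range of $k_i$ is supported in a fixed compact set. Using the boxes $T_i\times((Y_i\times S^1)\sqcup Y_i')$ in $X$, we get a locally finite sum $v_0=\sum_ik_i\chi_i\in\cM$. The sets $T_i\times Y_i'$ are disjoint, so $v_0^*v_0=(\sum\chi_i^2)\,e_{X'\times S^1}$. Hence $v=v_0\tilde r$ satisfies
\[v^*v=\tilde re_{X'\times S^1},\qquad v=vv^*v=e_{X_1}v.\]

Define $S\colon\cD(S^1)\to\cD(S^1)$ by $S\varepsilon_n=\varepsilon_{n+1}$ for $n\geq0$ and $S\varepsilon_n=\varepsilon_n$ for $n<0$. Define $j\colon\cD(\pt)\to\cD(S^1)$ by $j(1)=\varepsilon_0$. These are elements of $\cL(\Sigma)$, and as multipliers they satisfy
\[S^*S=SS^*+jj^*=e_{X'\times S^1},\qquad j^*j=e_{X'},\qquad S^*j=0.\]
Put
\[w=vSv^*+(e_{X_1}-vv^*)+vj.\]
Since $S$ and $j$ commute with $\tilde r$, and since $vj=vjr$ and $re_{X_1}=0$, all cross terms in $w^*w$ and $ww^*$ vanish. We get
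\begin{align*}
w^*w&=vv^*+(e_{X_1}-vv^*)+r=e_{X_1}+r,\\
ww^*&=v(SS^*+jj^*)v^*+(e_{X_1}-vv^*)=e_{X_1}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:smooth}
Let $(M,\cF_M)$ and $(N,\cF_N)$ be Hausdorff Morita equivalent.
\begin{enumerate}
\item[(i)] The $*$-algebras $\cA(\cF_M\times\RR)$ and $\cA(\cF_N\times\RR)$ are isomorphic.
\item[(ii)] If $M$ and $N$ are closed and the equivalence is untwisted, then the $*$-algebras $\cA(\cF_M)$ and $\cA(\cF_N)$ are isomorphic.
\end{enumerate}
The isomorphisms preserve the full and the reduced seminorms.
\end{thm}
\begin{proof}
By \eqref{eq:conj} and Lemma \ref{lem:fullred}, it suffices to show that the corresponding projections are equivalent.

(i) Lemmas \ref{lem:fit}(i) and \ref{lem:absorb}, used in both directions, give
\[e_{M\times\RR}\simeq e_{M\times\RR}+e_{N\times\RR}\simeq e_{N\times\RR}.\]

(ii) Let $\varphi\colon O\to O'$ be as in Def.~\ref{def:untw}. It makes $O\sqcup O'$ a box whose fibre has two points. Choose real functions $\chi\in C_c^\infty(O)$ and $b\in C^\infty(M)$ with $\chi^2+b^2=1$ and $\chi=1$ near $Z_M$. Let $a\in\cM$ be multiplication by $\chi$ followed by transport from $O$ to $O'$. Then $a^*a=\chi^2$ and $aa^*=(\chi\circ\varphi^{-1})^2$.

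Next we construct a projection on $M\times S^1\subset X'$ which has rank one over $\supp b$ and vanishes near $Z_M$. Choose a smooth $\rho\colon M\to[0,1]$ that vanishes near $Z_M$ and equals $1$ on $\supp b$. With $\beta$ as in \eqref{eq:beta} and $n\geq0$, put $c_n=\beta(\rho^{-1}-1-n)$, extended by zero where $\rho=0$. Define
\[e=\sum_{m,n\geq0}c_mc_n\,|\varepsilon_m\rangle\langle\varepsilon_n|.\]
The $c_n$ are smooth, each of their derivatives grows polynomially in $n$, and $c_mc_n=0$ for $|m-n|>1$. So $e$ is a self-adjoint fibre operator on the box $M\times S^1$. It is a projection, because $\sum c_n^2$ takes only the values $0$ and $1$. Over $\supp b$ it equals $|\varepsilon_0\rangle\langle\varepsilon_0|$.

Let $\iota$ be the fibre operator $1\mapsto\varepsilon_0$ on the box $M\times(\pt\sqcup S^1)\subset X'$, and put $c=a+\iota b$. Then $c^*c=e_M$ and $(e_N+e)c=c$. So $r=e_N+e-cc^*$ is a projection, orthogonal to $e_M$, and $c+r$ gives
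\[e_M+r\simeq e_N+e.\]
Expanding $cc^*$, we find
\[r=(e_N-aa^*)+e-\iota b^2\iota^*-ab\iota^*-\iota ba^*.\]
Hence $r=\psi r$ for a function $\psi$ with compact support in $(N\setminus Z_N)\sqcup((M\setminus Z_M)\times S^1)$. Likewise $e=\psi'e$ with $\psi'$ compactly supported in $(M\setminus Z_M)\times S^1$. Because of $\varphi$, an orbit meets $Z_M$ if and only if it meets $Z_N$. So by Lemma \ref{lem:fit}(ii), $\supp\psi$ fits into $M$ and $\supp\psi'$ fits into $N$.

Finally, repeat the construction of $e$ and $r$ on $X=X'\times\Sigma$. Pull back all functions, replace each box $T\times Y$ by $T\times(Y\times\Sigma)$, and replace each fibre operator $k$ by $k\otimes1$. This gives projections $\tilde e$ and $\tilde r$ extending $e$ and $r$. They commute with $\cL(\Sigma)$, because on a bisubmersion split for $T\times(Y\times\Sigma)$ the operators $k\otimes1$ and $\cL(\Sigma)$ act in separate variables. Lemma \ref{lem:absorb} therefore applies to both, and
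\[e_M\simeq e_M+r\simeq e_N+e\simeq e_N.\qedhere\]
\end{proof}

\begin{rem}\label{rem:general}
The equivalences of projections did not use that the atlases of $M$ and $N$ are path holonomy atlases. Take any atlas on $M\sqcup N$ for which $M$ and $N$ are full. Then the pullbacks of the atlas to $M\times\RR$ and $N\times\RR$ have $*$-isomorphic algebras. If $M$ and $N$ are closed and have no point leaves, so do its restrictions to $M$ and $N$.
\end{rem}

\subsection{A second look at the hypotheses}\label{sec:look}

\begin{ex}(\textbf{Compactness is needed in Thm.~\ref{thm:smooth}(ii)})
The foliations of $S^1$ and $\RR$ by a single leaf are Hausdorff Morita equivalent and have no point leaves. Their algebras consist of the compactly supported smooth kernels. On $\RR$ every such kernel is a zero divisor. On $S^1$ the heat kernel is not.
\end{ex}

\begin{ex}(\textbf{Untwistedness is needed, even in equal dimensions})
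Let $S^1\times S^1$ act on $P=S^3\times S^2$, by the Hopf action on the first factor and by rotations on the second. Let $M$ be the quotient by the first circle, and $N$ the quotient by the diagonal circle. They are the trivial and the nontrivial $S^2$-bundle over $S^2$. The foliations by fibrewise rotations are Hausdorff Morita equivalent through $P$.

The point leaves form two spheres, with self-intersection $0$ in $M$ and $\pm1$ in $N$. An isomorphism of the holonomy groupoids over full open sets would give a homeomorphism between neighbourhoods of these spheres, mapping spheres to spheres. So there is none.

The $C^*$-algebras are not isomorphic either. They are the crossed products by $S^1$, that is, the algebras of equivariant continuous maps from $M$ or $N$ to the compact operators on $L^2(S^1)$. In both cases the infinite-dimensional irreducible representations form the space $S^2\times(0,1)$. Two projections $p,p'$ in the algebra $C$ define a vector bundle on this space, whose fibres are the images of $p'Cp$. For $N$, the constant projections onto $\varepsilon_0$ and $\varepsilon_1$ give a Hopf bundle. For $M$, every projection is constant along a fixed sphere, since the characters of $S^1$ have multiplicity one in $L^2(S^1)$. Its range is therefore a trivial bundle over the product of that sphere with a meridian. So for $M$ all these bundles are trivial.
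\end{ex}

\section{The algebra does not determine the groupoid}

We show that Thm.~\ref{thm:smooth} has no converse. The reason is a feature of the foliation of $\RR^3$ by rotations. The map $x\mapsto-x$ is not a holonomy map near the origin, and yet it induces an inner automorphism of the convolution algebra.

\subsection{Two foliations}

Write the points of $S^5\subset\RR^3\times\RR^3$ as $(x,y)$, and put $r=|x|^2$. Let $\xi$ be the gradient of $r$, multiplied by a smooth function of $r$ that is nonzero exactly on
\[(\tfrac16,\tfrac26)\cup(\tfrac26,\tfrac36)\cup(\tfrac46,\tfrac56).\]
The group $K_0=SO(3)\times SO(3)\times\RR$ acts on $S^5$, the last factor by the flow of $\xi$. Let $\cF$ be the resulting foliation. It has no point leaves.

The involutions $\sigma_1(x,y)=(-x,y)$ and $\sigma_2(x,y)=(x,-y)$ commute with $K_0$. Let $M_i$ be the mapping torus of $\sigma_i$, and let $\cF_i$ be the foliation induced on it by $\cF\times\RR$.

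\begin{thm}\label{thm:counter}
There are $*$-isomorphisms $\cA(\cF_1)\cong\cA(\cF_2)$ and $\cA(\cF_1\times\RR)\cong\cA(\cF_2\times\RR)$. However, $H(\cF_1)$ and $H(\cF_2)$ are not Morita equivalent as open topological groupoids. In particular, $\cF_1$ and $\cF_2$ are not Hausdorff Morita equivalent.
\end{thm}

For $i=1,2$ put $K_i=K_0\times\{1,\sigma_i\}$. For $i=0,1,2$ the action groupoid $K_i\times S^5$ is an atlas $\cU_i$ of $\cF$. Denote its relation by $\sim_i$ and its algebra by $\cA_i$. The atlas $\cU_0$ is the path holonomy atlas.

\begin{lem}\label{lem:reduce}
For $i=1,2$, the algebra $\cA(\cF_i)$ is $*$-isomorphic to $\cA_i$, and $\cA(\cF_i\times\RR)$ is $*$-isomorphic to the algebra of the pullback of $\cU_i$ to $S^5\times\RR$. The groupoid $H(\cF_i)$ is Morita equivalent to $G(\cU_i)$.
\end{lem}
\begin{proof}
Let $\cW$ be the pullback of $\cU_i$ to $P=S^5\times\RR$. The deck transformations of $\pi\colon P\to M_i$ are holonomy maps for $\cW$. So Lemma \ref{lem:link} gives an atlas on $S^5\sqcup M_i$. Both parts are full, and the atlas restricts to $\cU_i$ on $S^5$.

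We claim that on $M_i$ it restricts to the path holonomy atlas. Suppose $\alpha\sim\beta$ for $\cW$. Locally, after composing $\alpha$ with a deck transformation, the two maps are related for the pullback of $\cU_0$. By Thm.~\ref{thm:GZ} this is the path holonomy atlas of $P$, so it is adapted to the pullback of the path holonomy atlas of $M_i$. Hence $\pi\alpha\sim\pi\beta$ for the latter. The path holonomy atlas is adapted to every atlas, so the claim follows.

The isomorphisms now come from Remark \ref{rem:general}. Moreover, $H(\cF_i)$ and $G(\cU_i)$ both pull back to $G(\cW)$.
\end{proof}

\begin{lem}\label{lem:sigma}
The relation $\sigma_1\sim_0\id$ holds on $\{r>0\}$, and it holds near no point of $\{r=0\}$.
\end{lem}
\begin{proof}
The set $\{r>0\}\cong\{|y|<1\}\times S^2$ is a box for $\cU_0$, and $\sigma_1$ acts on it by the antipodal map of the fibre $S^2$. Near a point with $x=0$, the relation would give $-x=g(x,y)x$ with $g$ smooth and $SO(3)$-valued. Differentiating at $x=0$ gives $-1\in SO(3)$, which is false.
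\end{proof}

\begin{lem}\label{lem:notME}
The groupoids $G(\cU_1)$ and $G(\cU_2)$ are not Morita equivalent.
\end{lem}
\begin{proof}
A Morita equivalence induces a homeomorphism of orbit spaces, with isomorphic isotropy groups at corresponding orbits. Both orbit spaces are $[0,1]$ with each of the three intervals above collapsed to an open point. The complement of the open points is
\[[0,\tfrac16]\cup\{\tfrac26\}\cup[\tfrac36,\tfrac46]\cup[\tfrac56,1].\]
A homeomorphism fixes $\frac26$. Looking at closures of open points, we see that it preserves the sets $\{\frac16,\frac36\}$ and $\{\frac46,\frac56\}$. The only component meeting the first set but not the second is $[0,\frac16]$. So the homeomorphism fixes $0$.

Let $z$ be a point with $r=0$. Near $z$ we have $\sigma_2\sim_0\id$. So the isotropy group of $G(\cU_2)$ at $z$ is a quotient of the stabiliser $SO(3)\times SO(2)\times\RR$ of $z$ in $K_0$, and every element of it is a square. By Lemma \ref{lem:sigma}, the isotropy group of $G(\cU_1)$ at $z$ has a subgroup of index two.
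\end{proof}

\subsection{Splitting the algebras}

Let $G=SO(3)$ act on the variable $x$, and write $\sigma=\sigma_1$. In a smooth representation of $G$, let $p_\ell$ be the isotypic projection for the irreducible representation $E_\ell$ of dimension $2\ell+1$. The operator
\[u=\sum_{\ell\geq0}(-1)^\ell p_\ell\]
is given by a central distribution on $G$, and $u^2=1$. Call a bisubmersion equivariant if $G$ acts on it, with $\bt$ equivariant and $\bs$ invariant. For a bisubmersion $V$ put $\sigma V=(V,\sigma\bt,\bs)$. Viewing $f$ on $\sigma V$ defines an operator $\sigma$ on $\cA_1$, and also on $(\cA_0)_{\{r>0\}}$.

\begin{lem}\label{lem:u}
For $i=0,1$ there is a linear map $u$ on $\cA_i$ with $u[f]=[uf]$ on all equivariant adapted bisubmersions. On $(\cA_i)_{\{r>0\}}$ it equals $\sigma$.
\end{lem}
\begin{proof}
Pull back $\cU_i$ to $S^5\times(\pt\sqcup G)$. This manifold is a box in the obvious way, and in a second way through the diffeomorphism $(z,g)\mapsto(gz,g)$. In the second box, apply the fibre operator $\cD(\pt)\to\cD(G)$ that sends $1$ to the Haar half-density. For an equivariant $V$, it sends $[f]$ to the class of $1\otimes f$ on $G\times V$, with target map $(g,v)\mapsto(g\bt(v),g)$. The map $(g,v)\mapsto(g,gv)$ turns this into the section $g\mapsto g\cdot f$ on a bisubmersion that is split for the first box. Now apply, in the first box, the fibre operator $\cD(G)\to\cD(\pt)$ given by the distribution $u$. The result is $[uf]$. Both steps are well defined on classes by Prop.~\ref{prop:fibre}(i).

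Elements of $(\cA_i)_{\{r>0\}}$ are represented on split bisubmersions $S^2\times V_0$. These are equivariant for the action on $S^2$. Spherical harmonics of degree $\ell$ have parity $(-1)^\ell$, so $u$ acts on $\cD(S^2)$ as the antipodal map.
\end{proof}

\begin{lem}\label{lem:central}
The involution $w=\sigma u$ of $\cA_1$ satisfies
\[w(ab)=(wa)b=a(wb),\qquad(wa)^*=w(a^*).\]
\end{lem}
\begin{proof}
The algebra $\cA_1$ is a quotient of the convolution algebra $\cB$ of the action groupoid $K_1\times S^5$. On $\cB$, the group $K_1$ acts by left translations, and $C^\infty(S^5)$ acts through $\bt$. The operator $w$ is defined on $\cB$. It is right $\cB$-linear, and it commutes with $K_1$.

Let $L_1,L_2,L_3$ be the generators of the action of $G$ on $\cB$, and put $\Lambda=\sum_jx_jL_j$. The corresponding vector field rotates about the axis through the target point, so it lies in $\ker d\bs\cap\ker d\bt$. Hence $\Lambda$ commutes with $C^\infty(S^5)$. Since $L_j$ annihilates the function $x_j$, the density $\Lambda f$ is the divergence of a vertical field. By Lemma \ref{lem:div}(i), $\Lambda\cB$ maps to zero in $\cA_1$.

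The functions $x_j$ span a copy of $E_1$. So $p_\ell x_jp_m=0$ for $|\ell-m|>1$, and $p_0x_jp_0=0$. For $\ell\geq1$, the representation $E_1$ occurs exactly once in $\operatorname{End}(E_\ell)$, as the span of the $L_j$. Hence, writing the isotypic component as $E_\ell\otimes F$, we have $p_\ell x_jp_\ell=L_j\otimes\gamma$ with $\gamma$ independent of $j$. The operator $\Lambda$ commutes with $G$, so it acts on this component as $\sum_jL_j^2\otimes\gamma=-\ell(\ell+1)\otimes\gamma$. Thus
\[p_\ell x_jp_\ell=-\frac{\Lambda L_jp_\ell}{\ell(\ell+1)}.\]
This is the classical projection theorem for vector operators. It gives
\[ux_j+x_ju=2\sum_\ell(-1)^\ell p_\ell x_jp_\ell=\Lambda Q_j,\qquad Q_j=-2\sum_{\ell\geq1}\frac{(-1)^\ell}{\ell(\ell+1)}L_jp_\ell,\]
and $Q_j$ is continuous on $\cB$. Therefore $[w,x_j]=-\Lambda Q_j\sigma$. Clearly $[w,y_j]=0$.

For $z=(x,y)$ and $\nu\in\RR^6$ we have
\[[w,e^{i\nu\cdot z}]=i\int_0^1e^{i(1-\tau)\nu\cdot z}\,[w,\nu\cdot z]\,e^{i\tau\nu\cdot z}\,d\tau.\]
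The right side is $\Lambda$ composed with an operator that grows polynomially in $\nu$ and preserves supports in $O(3)$-invariant compact sets. Extend functions on $S^5$ to $\RR^6$, linearly and continuously and with a fixed compact support. Fourier inversion then gives
\[[w,\phi]f=\Lambda Q(\phi,f)\qquad(\phi\in C^\infty(S^5),\ f\in\cB),\]
where $Q$ is bilinear, and continuous when $f$ has support in a given compact set.

The product of $\cB$ has the form $f*f'=\int_{K_1}f_k\,(k\cdot f')\,dk$, where $k\mapsto f_k\in C^\infty(S^5)$ is smooth with compact support. So
\[w(f*f')-f*(wf')=\Lambda\int_{K_1}Q(f_k,k\cdot f')\,dk\in\Lambda\cB.\]
This proves the first assertion.

The distribution $w$ is self-adjoint, so $(wa)^*b=a^*(wb)$. Consequently
\[(w(ab))^*=(wb)^*a^*=b^*(wa^*)=w((ab)^*).\]
The convolution algebra of a Lie groupoid is spanned by products \cite{Fra}. The same then holds for $\cA_1$, and the second assertion follows.
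\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:counter}]
The statement on groupoids follows from Lemmas \ref{lem:reduce} and \ref{lem:notME}. The last statement then follows from \cite[Thm.~3.38]{GZ}.

By Lemma \ref{lem:central}, $\cA_1$ is the direct sum of the $*$-ideals $\cA_1^\pm=(1\pm w)\cA_1$. Let $\kappa\colon\cA_0\to\cA_1$ be the natural map. We claim that the $*$-homomorphism
\[\kappa^+=\tfrac12(1+w)\kappa\colon\cA_0\to\cA_1^+\]
is bijective. It is surjective, because $\cA_1=\kappa\cA_0+\sigma\kappa\cA_0$ and $(1+w)\sigma\kappa=(1+w)\kappa u$.

For injectivity we construct a left inverse. Let $V$ be adapted to $\cU_1$. Let $V^+$ and $V^-$ be the largest open subsets on which $\bt\sim_0\bs$ and $\sigma\bt\sim_0\bs$, respectively. They cover $V$. Write $f=f^++f^-$ with $f^\pm$ compactly supported in $V^\pm$, and put
\[\mu(f)=[f^+]+u\,[f^-\text{ on }\sigma V^-]\in\cA_0.\]
By Lemma \ref{lem:sigma}, $\bt(V^+\cap V^-)\subset\{r>0\}$. So by Lemma \ref{lem:u}, $\mu(f)$ does not depend on the decomposition. A submersive morphism $V\to V'$ maps $V^\pm$ into $V'^\pm$, so $\mu$ descends to $\cA_1$. By construction $\mu\kappa=\id$ and $\mu\sigma\kappa=u$. Hence $\mu w\kappa=\mu\sigma\kappa u=\id$, and so $\mu\kappa^+=\id$.

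Thus $\cA_1\cong\cA_0\oplus\cA_1^-$. Exchanging the roles of $x$ and $y$, we get $\cA_2\cong\cA_0\oplus\cA_2^-$ in the same way.

Put $O_1=\{r<\frac16\}$ and $O_2=\{r>\frac56\}$. By Lemma \ref{lem:u}, $1-w$ vanishes on $(\cA_1)_{\{r>0\}}$. So $\cA_1^-=(1-w)(\cA_1)_{O_1}$. The set $O_1$ is a union of orbits, so the algebra of $\cU_1|_{O_1}$ maps onto $(\cA_1)_{O_1}$. This map is injective, since multiplication by any $\chi\in C_c^\infty(O_1)$ defines a map in the opposite direction. The same holds for $\cA_2^-$ and $O_2$.

The field $\xi$ vanishes on $O_1\cup O_2$. Hence $(x,y)\mapsto(y,x)$ identifies the two restricted foliations, the two atlases and the two operators $w$. Therefore $\cA_1^-\cong\cA_2^-$, and so $\cA_1\cong\cA_2$.

The whole argument also applies to $S^5\times\RR$, with $K_i\times\RR$ acting by translations on the new factor. The new coordinate commutes with $w$, and a cutoff in it does not affect Lemma \ref{lem:central}. So the pullbacks of $\cU_1$ and $\cU_2$ to $S^5\times\RR$ have $*$-isomorphic algebras too. Lemma \ref{lem:reduce} finishes the proof.
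\end{proof}

\appendix
\section{Appendix: fibre operators}\label{app}

We prove Prop.~\ref{prop:fibre}. The difficulty is that a morphism between split bisubmersions may depend on $y$, and then it does not commute with fibre operators. We show that this dependence only contributes divergences.

\begin{lem}\label{lem:split}
Let $O=T\times Y$ be a box. An adapted bisubmersion $V$ with $\bt(V)\subset O$ is locally isomorphic to an open subset of a split one. If moreover $\bs(V)$ lies in a box $T'\times Y'$, the latter can be taken of the form $Y\times V_{00}\times Y'$, split on both sides.
\end{lem}
\begin{proof}
Work near a point whose target is $(\tau_0,y_0)$, and choose coordinates on $Y$ near $y_0$. The coordinate vector fields belong locally to $\cF$. By the definition of a bisubmersion, they have local $\bt$-lifts tangent to the fibres of $\bs$. Flow successively along these lifts, starting from a small open subset $V_0$ of $\bt^{-1}(T\times\{y_0\})$. This identifies a neighbourhood of the point with $B\times V_0$, for a neighbourhood $B$ of $y_0$, and puts $\bt$ and $\bs$ in the required form.

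Restricting the defining equalities to $\{y_0\}\times V_0$ shows that $(V_0,\bt_0,\bs_0)$ is a bisubmersion between $X$ and $T$. So all of $Y\times V_0$ is a bisubmersion. It is adapted, since $\bt(y,v)\sim\bt(y_0,v)\sim\bs_0(v)$. For the last statement, apply the same argument to $\bs_0$.
\end{proof}

Call $\zeta\in\Gamma_c(TV\otimes\Omega_V)$ \textbf{vertical} if $d\bs(\zeta)=d\bt(\zeta)=0$. Identify $\Omega_V$ with the bundle of densities, as in \S\ref{sec:conv}. Then $\zeta$ has a divergence $\dv\zeta\in\Gamma_c(\Omega_V)$. For vertical $\zeta$ it does not depend on the density chosen on $X$.

\begin{lem}\label{lem:div}
Let $V$ be an adapted bisubmersion.
\begin{enumerate}
\item[(i)] If $\zeta$ is vertical, then $[\dv\zeta]=0$.
\item[(ii)] Let $f\in\Gamma_c(\Omega_V)$. Let $(\Psi_\lambda)_{\lambda\in[0,1]}$ be a smooth family of open embeddings of a neighbourhood of $\supp f$ into $V$, commuting with $\bt$ and $\bs$, with $\Psi_0$ the inclusion. Then $(\Psi_1)_!f-f$ is the divergence of a vertical field.
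\end{enumerate}
\end{lem}
\begin{proof}
(i) We use Moser's trick. We may assume that $\zeta$ is real. Choose a compactly supported density $g$ such that $g_\lambda=g+\lambda\dv\zeta$ is positive near $\supp\zeta$ for all $\lambda\in[0,1]$. The time-dependent vector field $-\zeta/g_\lambda$ has compact support, and its flow commutes with $\bt$ and $\bs$. By the continuity equation, its time one flow pushes $g$ to $g_1$. So $[g]=[g+\dv\zeta]$.

(ii) Let $\xi_\lambda$ be the velocity field of $\Psi_\lambda$. Then $\frac{d}{d\lambda}(\Psi_\lambda)_!f=-\dv(\xi_\lambda\otimes(\Psi_\lambda)_!f)$, and $\xi_\lambda$ lies in $\ker d\bs\cap\ker d\bt$. Integrate over $\lambda$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:fibre}]
(i) Uniqueness follows from Lemma \ref{lem:split}. Existence rests on the following claim.

\medskip\noindent\underline{Claim:} \emph{Let $p$ be a submersive morphism from an open subset of a split bisubmersion $Y\times V_0$ to a split bisubmersion $Y\times V_1$. Then $[k\,p_!f]=[kf]$ for all $f$ compactly supported in the domain of $p$.}
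\medskip

By a partition of unity we may assume that $f$ is supported near a point $(y_0,v_0)$. We have $p(y,v)=(y,p_y(v))$, and each $p_y$ is a submersion. By the submersion theorem with parameters, $p_y=p_{y_0}\circ\psi_y$ near that point. Here the $\psi_y$ are local diffeomorphisms of $V_0$, depending smoothly on $y$, with $\psi_{y_0}=\id$. They commute with $\bt_0$ and $\bs_0$, because $p_y$ and $p_{y_0}$ do.

In coordinates on $Y$, put $\Psi_\lambda(y,v)=(y,\psi_{y_0+\lambda(y-y_0)}(v))$. Let $\bar p=\id_Y\times p_{y_0}$. This is a submersive morphism defined on all of $Y\times V_0'$, for a neighbourhood $V_0'$ of $v_0$. By Lemma \ref{lem:div}(ii),
\[p_!f=\bar p_!(f+\dv\zeta)\]
for a vertical $\zeta$ on $Y\times V_0'$.

A vertical field is tangent to $V_0$, and at each $v$ it satisfies a linear condition that is independent of $y$. So $k\zeta$ is again vertical. The operations $\bar p_!$ and $\dv$ act only in the variable $v$, and they commute with functions of $\bt_0$ (for $\dv$, on vertical fields). Hence they commute with each term of $k$, and by continuity with $k$. Therefore
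\[k\,p_!f=\bar p_!(kf+\dv(k\zeta)),\]
and the claim follows from Lemma \ref{lem:div}(i).

Now let $V$ be adapted with $\bt(V)\subset O$, and let $f\in\Gamma_c(\Omega_V)$. Write $f=\sum f_\alpha$, with each $f_\alpha$ supported in a chart from Lemma \ref{lem:split}, and put $k_V(f)=\sum[kf_\alpha]$. By the claim, $k_V$ is independent of the choices, and $k_{V'}\circ p_!=k_V$ for every submersive morphism $p\colon V\to V'$. So for $\chi\in C_c^\infty(O)$ the formula
\[k_\chi[f]=k_{\bt^{-1}(O)}\big((\chi\circ\bt)f\big)\]
defines a linear map $\cA\to\cA_O$. For $a\in\cA_O$, choose $\chi$ with $\chi a=a$ and put $ka=k_\chi a$. If also $\chi'a=a$, then $k_\chi a=k_{\chi\chi'}a=k_{\chi'}a$, so this is well defined. The composition of a split bisubmersion with an adapted one is split, which gives right $\cA$-linearity.

(ii) Let $a=[f]$ and $b=[g]$, on split bisubmersions $Y\times V_0$ and $Y\times V_1$. The product $a^*b$ is represented on $Y\times(V_0\times_TV_1)$. The projection to $V_0\times_TV_1$ is a submersive morphism of adapted bisubmersions, so $a^*b=[\int_Y\bar fg]$. The statement follows from $\int_Y\overline{kf}\,g=\int_Y\bar f\,k^*g$.

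(iii) By Lemma \ref{lem:split} it suffices to consider classes on $Y\times V_{00}\times Y'$. There the terms of the two series act in separate variables, so they commute. The sums are continuous by the Banach--Steinhaus theorem, so they commute as well.
\end{proof}

\end{document}
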